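\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\WF}{W\!F_a}
\newcommand{\Op}{{\rm Op}}
\newcommand{\F}{\mathcal{F}_h}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption LR}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic Wave Front Set for Long Range Schr\"odinger Equations --
Necessary and Sufficient Conditions on the Coefficients}
\author{Claude}
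\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinez, Nakamura and Sordoni described the non-trapping analytic singularities of $e^{itH}u_0$ by means of a modified free evolution, when the coefficients of the long-range Schr\"odinger operator $H$ are holomorphic in a complex cone around $\R^n$. We weaken this hypothesis and prove a converse. For coefficients that are holomorphic only in a domain of bounded radial width, the description is valid if and only if they differ by exponentially decaying terms from functions that are holomorphic, with polynomial growth, in a cone. This condition and real analyticity are necessary for all smooth long-range coefficients, even if the description is assumed at only one time. The domain of bounded radial width cannot be narrowed, radially or tangentially. Finally, among all smooth long-range operators, the description holds uniformly down to $t=0$ exactly for those considered by Martinez, Nakamura and Sordoni.
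\end{abstract}

\section{Introduction}

Let $H$ be a Schr\"odinger operator with variable coefficients on $\R^n$, which is a long-range perturbation of $H_0=-\frac12\Delta$. We ask for which such operators the analytic singularities of $e^{itH}u_0$ can be read off from a modified free evolution of $u_0$.

\bigskip
In the $C^\infty$ category, the singularities were characterized by Hassell and Wunsch \cite{HW} and, for long-range perturbations, by Nakamura \cite{Na}. Later work includes \cite{AM,FI,HN,IN,KOY}, and a longer bibliography can be found in \cite{FI}. In the analytic category, smoothing effects were obtained in \cite{RZ,MNS1}, and characterizations were proved by Martinez, Nakamura and Sordoni in the short-range case \cite{MNS2} and in the long-range case \cite{MNS3}.

\bigskip
The paper \cite{MNS3} is our starting point. Written with a Fourier multiplier, its main theorem says that, for $t>0$ and for every forward non-trapping point $\rho$,
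\begin{equation}\label{intro}
\rho\in\WF(e^{itH}u_0)\iff (x_+(\rho),\xi_+(\rho))\in\WF(e^{iW_t(D)}u_0).
\end{equation}
Here $W_t$ comes from a Hamilton--Jacobi equation, and $(x_+,\xi_+)$ are the classical scattering data. The coefficients are assumed to be holomorphic, with polynomial bounds, in a cone $|\Im z|<\nu\jap{\Re z}$. To our knowledge, no necessary condition for (\ref{intro}) has been given.

\bigskip
We prove that (\ref{intro}) still holds after adding, to any of the coefficients, exponentially decaying terms whose domain of holomorphy has bounded width in the radial direction. Conversely, if (\ref{intro}) holds at one time for an operator with smooth coefficients, then these are real-analytic and satisfy the hypothesis of \cite{MNS3} up to exponentially decaying terms. We also show that the natural guess left by these two statements is false: real-analytic, exponentially decaying potentials can destroy (\ref{intro}), and our domain of holomorphy is optimal. For the version of (\ref{intro}) that is uniform as $t\to0_+$, we obtain a necessary and sufficient condition with no analyticity assumed in advance.

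\bigskip
In the direct part, the difficulty is that a wave packet spreads radially, while our coefficients leave only a bounded amount of room in that direction. We use the position representation of long-range scattering, due to Yafaev \cite{Ya} and Derezi\'nski and G\'erard \cite{DG}, in which the conjugated equation is a differential one. We then take $|x|$, in place of the time, as the evolution variable.

\bigskip
In the converse part, (\ref{intro}) shows rather directly that the coefficients are exponentially close to holomorphic functions, but it gives only exponential bounds for those functions. Polynomial bounds are a nonlinear effect. We get them from the fact that all the powers of $H$ commute with the evolution. This use of iterates is in the spirit of \cite{KN}.

\bigskip
Section \ref{sec-result} contains the statements, and Section \ref{sec-prelim} some tools on coherent states. The modified free evolution is constructed in Section \ref{sec-mod}, and the conjugated equation is solved in Section \ref{sec-conj}. Sufficiency, necessity and the optimality of the domain are proved in Sections \ref{sec-suff}, \ref{sec-nec} and \ref{sec-opt}. Three lemmas of complex analysis are proved in the appendices.

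\section{Notations and results}\label{sec-result}

With $D_j=-i\pa_{x_j}$ and $\jap{x}=(1+|x|^2)^{1/2}$, let
\[
H=\frac12\sum_{j,k=1}^nD_ja_{j,k}(x)D_k+\frac12\sum_{j=1}^n\big(a_j(x)D_j+D_ja_j(x)\big)+a_0(x).
\]
Our only standing hypothesis is that of the $C^\infty$ theory \cite{Na}, with first order terms allowed.

\begin{ass}
The coefficients are real and smooth, the matrix $(a_{j,k}(x))$ is symmetric and positive definite, and there is $\sigma\in(0,1)$ such that, for all $\alpha$,
\[
|\pa^\alpha(a_{j,k}-\delta_{j,k})|+\jap{x}^{-1}|\pa^\alpha a_j|+\jap{x}^{-2}|\pa^\alpha a_0|\le C_\alpha\jap{x}^{-\sigma-|\alpha|}\quad\mbox{on }\R^n.
\]
\end{ass}

The closure of $H$ on $C_0^\infty(\R^n)$ is then selfadjoint \cite{IK}. For $0<\nu\le1/4$, we set
\[
\Gamma_\nu=\{z\in\C^n\,;\,|\Im z|<\nu\jap{\Re z}\},\qquad
\Sigma_\nu=\{z\in\Gamma_\nu\,;\,|\Re z\cdot\Im z|<\nu\jap{\Re z}\}.
\]
In $\Sigma_\nu$, the radial component of $\Im z$ is bounded. For $n=1$, it lies between two strips. We consider three conditions.
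\begin{itemize}
\item[(A)] Each coefficient extends holomorphically, with polynomial growth, to some $\Gamma_\nu$.
\item[(B)] Each coefficient extends holomorphically, with polynomial growth, to some $\Sigma_\nu$.
\item[(E)] On $\R^n$, each coefficient is the sum of a function that extends as in (A) and of a function that is $O(e^{-c|x|})$ for some $c>0$.
\end{itemize}
Clearly (A) implies (B) and (E). Up to the value of $\sigma$, Assumption LR together with (A) is Assumption A of \cite{MNS3} (see Lemma \ref{decomp}).

\bigskip
Let $p(x,\xi)=\frac12\sum a_{j,k}(x)\xi_j\xi_k$ and $(x(s),\xi(s))=\exp sH_p(\rho)$. The set $FNT$ of forward non-trapping points consists of those $\rho$ for which $|x(s)|\to\infty$ as $s\to+\infty$. It is open and conic. On it, $\xi(s)$ and $x(s)/s$ converge locally uniformly to a limit $\xi_+(\rho)\ne0$, which is smooth, and homogeneous of degree one in $\xi$ (\cite{Na}, Section 2.1 and Corollary 2.11).

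\bigskip
For $\rho=(x,\xi)$ and $h>0$, we use the coherent state
\[
\phi_\rho(y)=\phi^h_\rho(y)=(\pi h)^{-n/4}e^{i\xi\cdot(y-x)/h-(y-x)^2/2h}.
\]
Let $I\subset(0,\infty)$ be a bounded set of times. A quantity depending on $t\in I$ and $h$ is called \emph{negligible} if, for some $C$, it is bounded by $Ce^{-1/Ch}$ whenever $t/h\ge C$. For a bounded family $(u_t)_{t\in I}$ in $L^2(\R^n)$ and $\rho\in T^*\R^n\setminus0$, we write $\rho\notin\WF(u_t)$ if $\jap{u_t,\phi_{\tilde\rho}}$ is negligible, uniformly for $\tilde\rho$ near $\rho$. When $I$ is a single point, this is the usual analytic wave front set \cite{Sj,Ma}.

\bigskip
A \emph{modifier} is a family $(W_t)_{t\in I}$ of real measurable functions on $\R^n$ such that, for some $\nu>0$, $W_t$ extends holomorphically from $\{t|\xi|>1/\nu\}$ to $\{|\Im\zeta|<\nu|\Re\zeta|,\ t|\Re\zeta|>1/\nu\}$, and satisfies there
\[
W_t(\zeta)=\tfrac t2\,\zeta^2(1+o(1))\quad\mbox{as }t|\zeta|\to\infty,\mbox{ uniformly in }t.
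\]
We say that $H$ has \emph{property $P(I)$} if there are a modifier and a map $x_+:FNT\to\R^n$ such that, for every bounded family $(u_t)_{t\in I}$ and every $\rho\in FNT$,
\begin{equation}\label{P}
\rho\in\WF(e^{itH}u_t)\iff\rho_+:=(x_+(\rho),\xi_+(\rho))\in\WF(e^{iW_t(D)}u_t).
\end{equation}
No equation is imposed on $W_t$, and no regularity on $x_+$.

\begin{thm}\label{main}
Suppose Assumption LR.
\begin{itemize}
\item[\rm(i)] If {\rm(B)} and {\rm(E)} hold, then $H$ has property $P(I)$ for every compact $I\subset(0,\infty)$, with the functions $W_t$ and $x_+$ of Section \ref{sec-class}.
\item[\rm(ii)] If $H$ has property $P(\{t\})$ for one $t>0$, then its coefficients are real-analytic on $\R^n$ and {\rm(E)} holds.
\end{itemize}
In particular, under {\rm(B)}, condition {\rm(E)} is necessary and sufficient for {\rm(\ref{intro})}, at one time or at all times.
\end{thm}

\begin{thm}\label{unif}
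Suppose Assumption LR, and let $T>0$. Then $H$ has property $P((0,T])$ if and only if {\rm(A)} holds.
\end{thm}

The last result shows that, in Theorem \ref{main} (i), neither the radial nor the tangential width of $\Sigma_\nu$ can be reduced by a factor that tends to zero.

\begin{thm}\label{opt}
Let $m:\R^n\to(0,1/4]$ be continuous and tend to $0$ at infinity. Let $\Sigma$ be one of the sets
\begin{align*}
\Sigma'&=\{z\in\Gamma_{1/4}\,;\,|\Re z\cdot\Im z|<m(\Re z)\jap{\Re z}\}&&(n\ge1),\\
\Sigma''&=\{z\in\C^n\,;\,|\Im z|<m(\Re z)\jap{\Re z}\}&&(n\ge2).
\end{align*}
For every $t>0$, there is a real Schwartz potential $V$, holomorphic and $O(e^{-|z|})$ on $\Sigma$, such that $H_0+V$ does not have property $P(\{t\})$, even if arbitrary real measurable functions $W_t$ are allowed.
\end{thm}

\begin{rem}
Under (A), our $hW_t(\xi/h)$ is the function $\widetilde W(t/h,\xi)$ of \cite{MNS3}. Their criterion is stated with the realization of $e^{iW_t(D)}$ on germs of Bargmann transforms, and (\ref{P}) uses the unitary operator itself. Our proofs do not use their theorem. If Assumption LR holds with an exponent $\sigma>1$, they apply with $W_t=t\xi^2/2$, so the theorem of \cite{MNS2} is sharpened in the same way. Complex conjugation gives the corresponding statements for backward non-trapping points.
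\end{rem}

\begin{rem}
The potential $e^{-\jap{x}}/(2+\cos\jap{x})$ satisfies (B) and (E), but has poles in every $\Gamma_\nu$. On the other hand, consider
\[
V(x)=e^{-\jap{x}^{1/4}}\cos\big(\jap{x}^{1/2}\big).
\]
It is a Schwartz function, satisfies (B), and is even holomorphic in $\Gamma_{1/4}$. Nevertheless, (\ref{intro}) fails for it at every time. Indeed, if (E) held, the exponentially decaying term would be $O(e^{C|z|^{1/2}})$ in a cone, hence bounded in a thinner one by Lemma \ref{two}. Then $V$ would have polynomial growth there, which is false.
\end{rem}

\begin{rem}
Two questions are left open. First, we prove the necessity of (E) and (A) only for holomorphic modifiers, the kind used in \cite{MNS3}. Second, at a fixed time and without (B), we determine the admissible coefficients only modulo exponentially decaying terms. Theorem \ref{opt} shows that some condition on these terms is needed, but (B) is not necessary, because of gauge freedom. For instance, take $g=e^{-\jap{x}}/(1+\jap{x}^{-1}+\cos\jap{x})$. Then $e^{ig}H_0e^{-ig}$ violates (B). It has property $P(\{t\})$, since $e^{ig}$ and $e^{itH_0}(e^{-ig}-1)u_0$ are real-analytic.
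\end{rem}

\section{Preliminaries}\label{sec-prelim}

We fix $I$ and put $T=\sup I$. All objects may depend on $t\in I$ and $h$. Limits are taken as $t/h\to\infty$, which forces $h\to0$. A quantity is \emph{moderate} if, in this limit, it is $O(e^{\e/h})$ for every $\e>0$. For functions, these words refer to the $L^2$ norm unless otherwise stated. We set
\[
U_t=e^{iW_t(D)}e^{-itH},
\]
so that (\ref{P}) becomes: $\rho\in\WF(u_t)\iff\rho_+\in\WF(U_tu_t)$.

If $k(y,\eta)$ is a polynomial of degree at most two in $\eta$, we denote by $\Op_h(k)$ the operator obtained by replacing $\eta$ with $hD$, the factors being ordered as in $H$. Thus,
\[
Q:=h^2H=\Op_h(q),\qquad q(x,\xi;h)=p(x,\xi)+h\sum a_j(x)\xi_j+h^2a_0(x).
\]
This quantization is exactly covariant under translations, dilations and multiplications by $e^{i\psi(y)/h}$. Finally, $\F$ is the unitary $h$-Fourier transform, and $B_r=\{y\in\C^n\,;\,|y|<r\}$.

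\subsection{Localized functions}

The map $f\mapsto(2\pi h)^{-n/2}\jap{f,\phi_\rho}$ is an isometry into $L^2(\R^{2n})$, so that
\begin{equation}\label{resol}
f=(2\pi h)^{-n}\int\jap{f,\phi_\rho}\phi_\rho\,d\rho.
\end{equation}
A moderate function $f$ is \emph{localized} in a compact set $K\subset\R^{2n}$ if, for every $\e>0$, the integral of $|\jap{f,\phi_\rho}|^2$ over $\{{\rm dist}(\rho,K)>\e\}$ is negligible. We use two facts repeatedly.
\begin{itemize}
\item[(a)] If $f$ is localized in $K$, then (\ref{resol}) may be restricted to any neighborhood $\Omega$ of $K$, with a negligible error. Hence, if $G$ is unitary and $G\phi_\rho$ is localized in $K'$ uniformly for $\rho\in\Omega$, then $Gf$ is localized in $K'$.
\item[(b)] A moderate $f$ is localized in $K_1\times K_2$ if and only if $f$ is negligible outside every neighborhood of $K_1$, and $\F f$ outside every neighborhood of $K_2$. Indeed, the marginals of $(2\pi h)^{-n}|\jap{f,\phi_\rho}|^2$ are the convolutions of $|f|^2$ and $|\F f|^2$ with $(\pi h)^{-n/2}e^{-y^2/h}$.
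\end{itemize}
We say that a unitary operator $G$ \emph{links} $\rho$ to $\rho'$ if, for every compact neighborhood $K'$ of $\rho'$, $G\phi_{\tilde\rho}$ is localized in $K'$ uniformly for $\tilde\rho$ near $\rho$, and if the same holds for $G^{-1}$ with $\rho$ and $\rho'$ exchanged. For example, $\F$ links $(x,\xi)$ to $(\xi,-x)$.

By (a), links can be composed. If $G$ links each $\rho\in K$ to $\kappa(\rho)$, with $\kappa$ continuous, then it maps functions localized in $K$ to functions localized in $\kappa(K)$. Also by (a), if $U_t$ links $\rho$ to $\rho_+$, then (\ref{P}) holds at $\rho$.

\begin{lem}\label{two}
For every $\theta\in(0,1)$ there is $\kappa>0$ with the following property. Let $F$ be holomorphic on a ball of $\C^n$ with real center and radius $r$. If $|F|\le M$ on the ball and $|F|\le m\le M$ at its real points, then $|F|\le m^\theta M^{1-\theta}$ on the concentric ball of radius $\kappa r$.
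\end{lem}
\begin{proof}
Apply the two-constants theorem to $\zeta\mapsto F(\Re y+\zeta\Im y/|\Im y|)$ on a half-disc of radius $r/2$.
\end{proof}

We fix $\chi\in C_0^\infty(\{|y|<2\})$ with $\chi=1$ for $|y|\le1$, and we write $\phi_0$ for $\phi_{(0,0)}$.

\begin{lem}\label{packet}
Let $b$ be holomorphic on $B_3$, with $|b|\le2e^{1/100h}$. If $\chi b\phi_0$ is moderate, then it is localized in $[-1,1]^{2n}$.
\end{lem}
\begin{proof}
Let $\omega$ be a real unit vector, and $v_\tau(y)=(b\phi_0)(y-i\tau\omega)$ for $0\le\tau\le1/2$. For real $|y|\le2$, we have $|v_\tau(y)|\le Ch^{-n/4}e^{(1/100+1/8-y^2/2)/h}$, which is negligible for $|y|\ge1$. Moreover,
\[
\pa_\tau\big(e^{-\tau\omega\cdot\xi/h}\F(\chi v_\tau)\big)=ie^{-\tau\omega\cdot\xi/h}\F\big((\omega\cdot\nabla\chi)v_\tau\big).
\]
We integrate over $[0,1/2]$ and take $L^2$ norms on $\{\omega\cdot\xi\ge1\}$. This shows that $\F(\chi v_0)$ is negligible there, and we conclude by (b).
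\end{proof}

\subsection{Propagation of coherent states}

The following lemma is proved in Appendix \ref{appA}. In it, $\cD\subset\C$ is bounded and star-shaped, $\cD_\vartheta$ is its open $\vartheta$-neighborhood, and
\[
\cP=(1+L_1)hD_\tau+L_2,\quad L_1=\sum_{|\alpha|\le1}l_{1,\alpha}(hD_{\tau,y})^\alpha,\quad L_2=\sum_{|\alpha|\le2}l_{2,\alpha}(hD_y)^\alpha,
\]
with coefficients holomorphic on $\cD_2\times B_4$.

\begin{lem}\label{CK}
There is $\e_0=\e_0(n)>0$ with the following property. Let $\tau_0:B_4\to\cD$ be holomorphic. Let $\ell:\cD_2\to(0,\e_0]$ be continuous, with $\ell(\tau')\le2\ell(\tau)$ for $|\tau-\tau'|\le1$. Assume that
\[
|l_{1,\alpha}|\le\e_0,\qquad|l_{2,\alpha}|\le\ell(\tau),\qquad\ell(\tau_0(y))|\nabla\tau_0(y)|\le\e_0,
\]
and that each $\cD_\vartheta$, $1\le\vartheta\le2$, has diameter at most $\e_0$ for the path metric $\ell|d\tau|$. Then, for small $h$, there is a holomorphic function $b$ on $\cD_1\times B_3$ such that
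\[
b(\tau_0(y),y)=1,\qquad|b|\le2e^{1/100h},\qquad|\cP(\chi b\phi_0)|\le Ce^{-1/3h}\ \mbox{ on }\cD\times\R^n,
\]
where $C$ depends only on $n$ and $\chi$.
\end{lem}

We apply it in a frame that follows a trajectory. Let $\rho(\tau)=(y(\tau),\eta(\tau))$ be a Hamilton trajectory of a real symbol $k(\tau,y,\eta)$, of degree at most two in $\eta$. Let $\gamma$ be real with $\dot\gamma=\eta\cdot\dot y-k$, let $\delta>0$ be fixed, and put $\hbar=h/\delta^2$. We define the unitary operator
\[
\cM(\tau)f(y)=\delta^{-n/2}e^{i(\gamma(\tau)+\eta(\tau)\cdot(y-y(\tau)))/h}f\big((y-y(\tau))/\delta\big).
\]
It maps $\phi_0^\hbar$ to $e^{i\gamma/h}\phi_{\rho(\tau)}$. It maps functions localized in $[-1,1]^{2n}$, for the parameter $\hbar$, to functions localized in $\rho(\tau)+[-\delta,\delta]^{2n}$. By Hamilton's equations,
\begin{equation}\label{frame}
\begin{gathered}
\cM^{-1}\big(hD_\tau+\Op_h(k)\big)\cM=\delta^2\big(\hbar D_\tau+\Op_\hbar(k^\delta)\big),\\
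k^\delta(\tau,\rho')=\delta^{-2}\big[k(\tau,\rho(\tau)+\delta\rho')-k(\tau,\rho(\tau))-\delta\,\nabla_\rho k(\tau,\rho(\tau))\cdot\rho'\big].
\end{gathered}
\end{equation}
Note that $k^\delta$ is controlled by the Hessian of $k$, uniformly in $\delta$. A first consequence is the propagation over bounded times, which is essentially known (see \cite{HJ,Ma}).

\begin{lem}\label{finite}
Let $\rho(\tau)=(y(\tau),\eta(\tau))$, $0\le\tau\le1$, be a trajectory of a symbol $k_\infty$. Assume that, in a complex neighborhood of the arc $\{(\tau,y(\tau))\}$, the coefficients of $k$ are holomorphic and converge uniformly to those of $k_\infty$. Let $G(\tau)$ be unitary, with $G(0)=1$ and
\[
hD_\tau(G(\tau)^{-1}f)=G(\tau)^{-1}(hD_\tau+\Op_h(k))f
\]
for all smooth $f(\tau,y)$ supported near the arc. Then $G(1)$ links $\rho(0)$ to $\rho(1)$.
\end{lem}
\begin{proof}
We cut $[0,1]$ into short intervals and rescale the time on each of them, which multiplies $k$ by a small constant. So we may assume the following, with $\cD=[0,1]$. The trajectories $\tilde\rho(\tau)$ of $k$ that start near $\rho(0)$ extend holomorphically to $\cD_2$, and the coefficients of $\Op_\hbar(k^\delta)$ are bounded by $\ell:=\e_0/5$ on $\cD_2\times B_4$, for all small $\delta$ and $\hbar$.

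We apply Lemma \ref{CK} with parameter $\hbar$, $L_1=0$ and $\tau_0=0$, and set $f=\cM(\chi b\phi_0^\hbar)$ with $\gamma(0)=0$. Then $(hD_\tau+\Op_h(k))f$ is negligible, and hence so is $G(1)\phi_{\tilde\rho(0)}-f(1)$. By Lemma \ref{packet}, $G(1)\phi_{\tilde\rho(0)}$ is localized in $\tilde\rho(1)+[-\delta,\delta]^{2n}$. Here $\delta$ is arbitrarily small and $\tilde\rho(1)$ is arbitrarily close to $\rho(1)$. For the inverse, take $\tau_0=1$.
\end{proof}

\section{Construction of the modified free evolution}\label{sec-mod}

\subsection{The classical evolution}\label{sec-class}

In this subsection, and in Sections \ref{sec-conj} and \ref{sec-suff}, we assume (B) and (E).

\begin{lem}\label{decomp}
After decreasing $\sigma$ and $\nu$, we can write $H=H_1+\sum_{|\alpha|\le2}g_\alpha D^\alpha$, where:
\begin{itemize}
\item $H_1$ has the same form as $H$ and satisfies Assumption LR, with coefficients holomorphic on $\Gamma_\nu$ and with the estimates valid there;
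\item $g_\alpha(r\omega)$ is holomorphic and $O(e^{-2c\Re r})$, for some $c>0$, in a neighborhood of $\{\Re r\ge1/\nu,\ |\Im r|\le4\nu\}\times\{\omega\in\C^n\,;\,\omega^2=1,\ |\Im\omega|\le\nu\}$.
\end{itemize}
Under {\rm(A)}, we can take $H_1=H$.
\end{lem}
\begin{proof}
Let $a'$ be the holomorphic part, given by (E), of a coefficient $a$. Replacing it by $(a'(z)+\overline{a'(\bar z)})/2$, we may assume that it is real on $\R^n$. On $\R^n$, it satisfies the bound of Assumption LR for $\alpha=0$. We apply Lemma \ref{two} on balls of center $x$ and radius proportional to $|x|$, with $\theta$ close to $1$. This extends the bound to a thinner cone, with $\sigma/2$ in place of $\sigma$, and Cauchy's estimates control the derivatives. Adding $Ce^{-x^2}\delta_{j,k}$ to $a'_{j,k}$ makes the matrix positive definite.

For $z=r\omega$ with $\omega^2=1$, we have $\Re z\cdot\Im z=\Re r\Im r$. So, by (B), $(a-a')(r\omega)$ is holomorphic with polynomial growth when $\Re r$ is large and $\Im r$, $\Im\omega$ are small. It decays exponentially at real points. We conclude by Lemma \ref{two} and Cauchy's estimates, on balls of fixed radius in polar coordinates.
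\end{proof}

Let $h^2H_1=\Op_h(q_1)$. We follow the construction of \cite{Na,MNS3} for $q_1$, but we need it for complex times. Consider the trajectory of $q_1$ that starts at $(R\zeta/\sqrt{\zeta^2},\zeta)$. Here $\zeta$ is in a small complex neighborhood of the unit sphere, and
\begin{equation}\label{sector}
|\arg s|<\nu_1,\qquad|s|<T_1/h,
\end{equation}
with $\nu_1$ small and $T_1$ arbitrary. As long as $x\in\Gamma_\nu$, $|x|$ is comparable to $R+|s|$, and $\xi$ is bounded, we have
\[
|\dot x-\xi|+(R+|s|)|\dot\xi|\le C(R+|s|)^{-\sigma}\big(1+h^2(R+|s|)^2\big).
\]
Integration along rays gives, for $hR\le1$,
\[
|\xi(s)-\zeta|+|s|^{-1}|x(s)-x(0)-s\zeta|\le CR^{-\sigma}+C_{T_1}h^\sigma.
\]
We fix $R$ large. By continuity, for small $h$ these bounds hold on the whole region (\ref{sector}). By Cauchy's estimates, $\zeta\mapsto\xi(s)$ is then invertible near the unit sphere. Let $\hat x(s,\xi)$ be $x(s)$, expressed in terms of $\xi=\xi(s)$, and set
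\[
W(s,\xi;h)=\int_0^sq_1(\hat x(s',\xi),\xi;h)\,ds'.
\]
Hamilton--Jacobi theory gives $\hat x=R\xi/\sqrt{\xi^2}+\pa_\xi W$. Therefore, for large $|s|$ in (\ref{sector}),
\begin{equation}\label{estW}
W=s\xi^2/2+O(|s|^{1-\sigma}),\qquad\pa_sW=q_1(\pa_\xi W,\xi;h)+O(|s|^{-1-\sigma}).
\end{equation}
Since $q_1(x,\xi;h)=h^2q_1(x,\xi/h;1)$ and the initial manifold is conic, the function
\[
W_t(\zeta):=h^{-1}W(t/h,h\zeta;h)
\]
does not depend on $h$. Extended by $0$ to small real $\zeta$, it is a modifier. The same scaling shows that (\ref{estW}) holds in a complex neighborhood of any annulus $Y=\{y\in\R^n\,;\,1/C<|y|<C\}$. Everything remains valid for $h=0$, and $W(\cdot\,;h)\to W(\cdot\,;0)$ locally uniformly.

\bigskip
For large $|s|$ and $x/s$ near $Y$, let $S(s,x)$ be the critical value of $\xi\mapsto x\cdot\xi-W(s,\xi)$. Then $x=\pa_\xi W(s,\pa_xS)$ and $\pa_sS=-(\pa_sW)(s,\pa_xS)$, so that
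\begin{equation}\label{estS}
\pa_xS=x/s+O(|s|^{-\sigma}),\qquad\pa_sS+q_1(x,\pa_xS;h)=O(|s|^{-1-\sigma}).
\end{equation}
The map $\Theta_s(x,\xi)=\big(x/s,\,s(\xi-\pa_xS(s,x))\big)$ carries the trajectories of $q$ to those of
\[
k(s,y,\eta)=(\pa_sS)(s,sy)+q\big(sy,(\pa_xS)(s,sy)+\eta/s;h\big)-y\cdot\eta/s.
\]
Let $k_1$ be defined in the same way with $q_1$. By (\ref{estS}), for complex $s$ and $y$ as above,
\begin{equation}\label{estk}
k_1=\sum_{|\alpha|=2}O(|s|^{-2})\eta^\alpha+\sum_{|\alpha|\le1}O(|s|^{-1-\sigma})\eta^\alpha,
\end{equation}
with holomorphic coefficients. At real points, the coefficients of $k-k_1$ and their derivatives decay exponentially in $s$.

\begin{lem}\label{classical}
Take $h=0$, and set $\kappa_s=\Theta_s\circ\exp sH_p$. Let $\rho\in FNT$ with $\xi_+(\rho)\in Y$. Then the limit
\[
x_+(\rho)=\lim_{s\to+\infty}\big(x(s)-\pa_\xi W(s,\xi(s);0)\big)
\]
exists, and $\kappa_s(\rho)\to\rho_\infty:=(\xi_+(\rho),-x_+(\rho))$. For every neighborhood $\Omega$ of $\rho$, the set $\kappa_s(\Omega)$ contains a fixed neighborhood of $\rho_\infty$ for all large $s$.
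\end{lem}
\begin{proof}
Write $\kappa_s(\rho)=(y(s),\eta(s))$. Then $y(s)\to\xi_+$ and $\eta(s)/s\to0$. The $y$-derivatives of the second order coefficients of $k$ are $O(s^{-2-\sigma})$. So (\ref{estk}) gives $|\dot\eta|\le Cs^{-1-\sigma}(1+|\eta|)$, and $\eta(s)$ converges by Gronwall's lemma. From $x(s)=\pa_\xi W(s,\xi(s)-\eta(s)/s)$ and (\ref{estW}), we get $x(s)-\pa_\xi W(s,\xi(s))=-\eta(s)+o(1)$.

Near $\rho_\infty$, the Hamilton field of $k$ is $O(s^{-1-\sigma})$ in $C^1$. Its flow from time $s$ back to a fixed large time is therefore Lipschitz, uniformly in $s$. This gives the last assertion.
\end{proof}

\subsection{The quantum evolution}\label{sec-quant}

We extend $S(s,\cdot)$ from $sY$ to a real measurable function on $\R^n$, and define the unitary operator
\begin{equation}\label{lens}
\cL_sv(x)=s^{-n/2}e^{iS(s,x)/h}v(x/s).
\end{equation}
For smooth $f(s,y)$ with compact $y$-support in $Y$, the covariance of $\Op_h$ gives
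\begin{equation}\label{duhamel}
(hD_s+Q)\cL_sf=\cL_s(hD_s+\Op_h(k))f.
\end{equation}

At the final time $s=t/h$, the operator $\cL_s$ makes sense for an \emph{arbitrary} modifier, with no analyticity assumption on $H$. Indeed, $w(\xi):=(h/s)W_t(\xi/h)$ is holomorphic and equal to $\xi^2/2+o(1)$ in a complex neighborhood of $\overline Y$. The same is then true of its Legendre transform $w^*$, and we use (\ref{lens}) with $S=sw^*(x/s)$. For the modifier of Section \ref{sec-class}, the two definitions agree.

\begin{lem}\label{convert}
For any modifier and $s=t/h$, the operator $\F e^{iW_t(D)}\cL_s$ links every point of $Y\times\R^n$ to itself.
\end{lem}
\begin{proof}
Let $\varphi(\tau,y)$ solve $\pa_\tau\varphi+\frac12(\nabla\varphi)^2=0$, with $\varphi(0,y)=w^*(y)-y^2/2$. By the method of characteristics, $\varphi$ is holomorphic and $o(1)$ near $[0,1]\times\overline Y$. Moreover, $\varphi(1,\xi)$ is the critical value of $y\mapsto(\xi-y)^2/2+\varphi(0,y)$, that is, $\xi^2/2-w(\xi)$. We extend $\varphi$ from $[0,1]\times Y$ to a real measurable function, keeping these formulas for $\tau=0$ and $\tau=1$, and set
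\[
G(\tau)=e^{-is\varphi(\tau)/h}\,e^{-i\tau(h/s)H_0}\,e^{is\varphi(0)/h}.
\]
The explicit kernel of the free propagator shows that $\F e^{iW_t(D)}\cL_s=e^{i\pi n/4}G(1)$. Now Lemma \ref{finite} applies to $G(\tau)$, with the symbol $\eta^2/2s+\nabla\varphi\cdot\eta$, whose limit is $0$.
\end{proof}

\section{The conjugated evolution equation}\label{sec-conj}

We put $s_1=t/h$ and, for a large constant $s_0$,
\[
G=\cL_{s_1}^{-1}e^{-i(s_1-s_0)Q/h}\cL_{s_0}.
\]

\begin{prop}\label{tail}
Assume that $\inf I>0$ or that $H=H_1$, and let $K\subset Y\times\R^n$ be compact. There is $C$ such that, for each sufficiently large $s_0$, the functions $G\phi_\rho$ and $G^{-1}\phi_\rho$ are localized in the ball of center $\rho$ and radius $Cs_0^{-\sigma}$, uniformly for $\rho\in K$.
\end{prop}

\begin{proof}
In Steps 1 to 4, the constants do not depend on $s_0$.

\medskip
\emph{Step 1: the frame.} Let $\rho(s)=(y(s),\eta(s))$ be the trajectory of $k_1$ with $\rho(s_0)=\rho$. By (\ref{estk}), it extends holomorphically to $\{|\arg s|<\nu_1,\ s_0/2<|s|<2s_1\}$, where $\dot\rho=O(|s|^{-1-\sigma})$ and $\rho(s)=\rho+O(s_0^{-\sigma})$. We use (\ref{frame}) for $k_1$ with
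\[
\delta=s_0^{-2},
\]
and call $y'$ the new variable, so that $x=s(y(s)+\delta y')$. For $y'\in B_5$, we obtain the operator
\begin{equation}\label{model}
\hbar D_s+\sum_{|\alpha|=2}O(|s|^{-2})(\hbar D_{y'})^\alpha+\sum_{|\alpha|\le1}O(|s|^{-1-\sigma})(\hbar D_{y'})^\alpha.
\end{equation}

\emph{Step 2: the radial variable.} Write $x=r\omega$, with $r=r(s,y')=s\sqrt{(y(s)+\delta y')^2}$. Both $r/s$ and $\pa_sr$ equal $|y(s_0)|+O(s_0^{-\sigma})$. Also $\Im\omega=O(s_0^{-\sigma})$, and the first and second $y'$-derivatives of $r$ are $O(\delta|s|)$. Put $r_j=r(s_j,0)$ for $j=0,1$. By Rouch\'e's theorem in the variable $\log s$, the time $s$ is a holomorphic function of $(r,y')$ for $|\arg r|<\nu_1/2$ and $\frac23r_0<|r|<\frac32r_1$.

We take $\tau=r/\nu$ as evolution variable, and define $\cD$ by
\[
\nu\cD=\{r\,;\,{\rm dist}(r,[r_0,r_1])\le\nu\}\cup\{r\,;\,|r-r_1|\le\nu_1r_1/8\}.
\]
This set is star-shaped about $r_1$. For $y'\in B_4$, we have $r(s_0,y')=r_0+O(1/s_0)$ and $r(s_1,y')=r_1(1+O(\delta))$. Hence $\tau(s_0,\cdot)$ and $\tau(s_1,\cdot)$ map $B_4$ into $\cD$. By monotonicity, $\tau(s,y')\in\cD$ also for $s\in[s_0,s_1]$ and real $y'\in B_4$.

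\medskip
\emph{Step 3: the exponentially decaying terms.} The $g_\alpha$ are not defined on the disc part of $\cD$, so we modify them. Let $\mathcal C$ be the part of the oriented boundary of $\{\Re r'\ge1/\nu,\ |\Im r'|\le4\nu\}$ on which $\Re r'\le r_1/2$, and set
\[
\tilde g_\alpha(r,\omega)=\frac1{2\pi i}\int_{\mathcal C}e^{c(r'-r)}\frac{g_\alpha(r'\omega)}{r'-r}\,dr'.
\]
The set $\nu\cD_2$ is at distance at least $\nu$ from $\mathcal C$. So $\tilde g_\alpha$ is holomorphic and $O(e^{-c\Re r})$ on it. Cauchy's formula on the half-strip gives
\begin{equation}\label{cousin}
g_\alpha(r\omega)-\tilde g_\alpha(r,\omega)=O(e^{-cr_1/2})\quad\mbox{for real }r\in\nu\cD.
\end{equation}
In our frame, $hD_x$ becomes $\pa_xS+(\eta(s)+\delta\hbar D_{y'})/s$. Therefore $\delta^{-2}h^2\sum\tilde g_\alpha D_x^\alpha$ is a second order operator in $\hbar D_{y'}$, with coefficients $O(s_0^4e^{-c\Re r})=O(|s|^{-2})$. We add it to (\ref{model}), whose form is unchanged. All coefficients are now holomorphic functions of $(\tau,y')\in\cD_2\times B_4$.

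\medskip
\emph{Step 4: the change of variable.} In the variables $(\tau,y')$, the operator $\hbar D_s$ becomes $(\pa_s\tau)\hbar D_\tau$, and $\hbar D_{y'}$ becomes $\hbar D_{y'}+(\pa_{y'}\tau)\hbar D_\tau$. Each factor $\pa_{y'}\tau=O(\delta|s|)$ is compensated by a factor $|s|^{-1}$ in (\ref{model}). After division by $\pa_s\tau$, we obtain an operator $\cP$ as in Lemma \ref{CK}, with parameter $\hbar$ and
\[
l_{1,\alpha}=O(\delta),\qquad|l_{2,\alpha}|\le\ell(\tau):=C|\tau|^{-1-\sigma}.
\]
The $\ell$-diameter of $\cD_\vartheta$ is $O(s_0^{-\sigma})$. For $\tau_0=\tau(s_j,\cdot)$, $j=0,1$, we have $\ell(\tau_0)|\nabla\tau_0|=O(\delta)$. So the lemma applies when $s_0$ is large.

\medskip
\emph{Step 5: conclusion.} Take $\tau_0=\tau(s_0,\cdot)$ and $\gamma(s_0)=0$. For real $s\in[s_0,s_1]$, set
\[
f(s)=\cM(s)\big[\chi(y')\,b(\tau(s,y'),y')\,\phi_0^\hbar(y')\big].
\]
Then $f(s_0)=\phi_\rho$. By Lemma \ref{CK}, $(hD_s+\Op_h(k))f$ is negligible, except possibly for the contribution of (\ref{cousin}). That contribution is absent if $H=H_1$. Otherwise, it is bounded by a power of $1/h$ times $e^{\delta^2/100h-cr_1/2}$. Since $r_1\ge\inf I/Ch$, it is negligible if $s_0$ is large.

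By (\ref{duhamel}) and Duhamel's formula on an interval of length at most $T/h$, the function $G\phi_\rho-f(s_1)$ is negligible. The amplitude $b(\tau(s_1,y'),y')$ is holomorphic on $B_3$ and bounded by $2e^{1/100\hbar}$. So, by Lemma \ref{packet}, $G\phi_\rho$ is localized in $\rho(s_1)+[-\delta,\delta]^{2n}$. For $G^{-1}$, take instead $\rho(s_1)=\rho$ and $\tau_0=\tau(s_1,\cdot)$.
\end{proof}

\section{Proof of the sufficiency in Theorems \ref{main} and \ref{unif}}\label{sec-suff}

In both cases, Proposition \ref{tail} applies. Let $\rho\in FNT$, and choose $Y$ containing $\xi_+(\rho)$. It is enough to show that $\F U_t$ links $\rho$ to $\rho_\infty$. We write
\[
\F U_t=\big(\F e^{iW_t(D)}\cL_{s_1}\big)\,G\,\big(\cL_{s_0}^{-1}e^{-is_0Q/h}\big).
\]
The right factor links every $\tilde\rho$ near $\rho$ to $\kappa_{s_0}(\tilde\rho)$. This follows from Lemma \ref{finite}, applied to the symbols $s_0q$ and $S(s_0,x)$, and from (b) for the dilation. By Proposition \ref{tail} and (a), $G^{\pm1}$ enlarges sets of localization by at most $Cs_0^{-\sigma}$. By Lemma \ref{convert}, the left factor and its inverse preserve them.

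Let $K'$ be a compact neighborhood of $\rho_\infty$. Since $\kappa_{s_0}(\rho)\to\rho_\infty$, choosing $s_0$ large shows that $\F U_t\phi_{\tilde\rho}$ is localized in $K'$ for $\tilde\rho$ near $\rho$.

Conversely, let $K$ be a small compact neighborhood of $\rho$. By Lemma \ref{classical}, $\kappa_{s_0}(K)$ contains a ball about $\rho_\infty$ whose radius does not depend on $s_0$. Choosing $s_0$ large shows that $(\F U_t)^{-1}\phi_{\tilde\rho}$ is localized in $K$ for $\tilde\rho$ near $\rho_\infty$. \qed

\section{Proof of the necessity in Theorems \ref{main} and \ref{unif}}\label{sec-nec}

We now assume only Assumption LR and property $P(I)$.

\subsection{From wave front sets to estimates}

We first make (\ref{P}) quantitative by a category argument, as is classical for necessary conditions. Since wave front sets are conic, we obtain localization near a ray only. For $\rho=(x,\xi)$ with $\xi\ne0$, let
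\[
K_{\e,M}(\rho)=\Big\{(y,\eta)\,;\,|y-x|\le\e,\ \Big|\frac\eta{|\eta|}-\frac\xi{|\xi|}\Big|\le\e,\ M^{-1}\le|\eta|\le M\Big\}.
\]

\begin{lem}\label{baire}
Let $U_t$, $t\in I$, be any unitary operators, and let $\rho,\rho'\in T^*\R^n\setminus0$. Assume that $\rho\in\WF(u_t)\iff\rho'\in\WF(U_tu_t)$ for all bounded families. Then, for every $\e>0$, there is $M$ such that $U_t\phi_{\tilde\rho}$ is localized in $K_{\e,M}(\rho')$, uniformly for $\tilde\rho$ near $\rho$. The same holds for $U_t^{-1}$, with $\rho$ and $\rho'$ exchanged.
\end{lem}
\begin{proof}
Write $\rho=(x,\xi)$ and $\rho'=(x',\xi')$. For $j\ge1$, set
\[
\|f\|_{\rho,j,t}=\|f\|+\sup\big\{e^{1/jh'}|\jap{f,\phi^{h'}_{\tilde\rho}}|\,;\,|\tilde\rho-\rho|\le1/j,\ 0<h'\le t/j\big\}.
\]
The families with $\sup_t\|u_t\|_{\rho,j,t}<\infty$ form a Banach space. By assumption, it is the union over $j'$ of the closed, convex, symmetric sets $\{\sup_t\|U_tu_t\|_{\rho',j',t}\le j'\}$. We apply Baire's theorem, argue likewise for $U_t^{-1}$, and consider families supported at one time. We find that for every $j$ there are $j'$ and $C$, independent of $t$, such that
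\begin{equation}\label{closed}
\|U_tf\|_{\rho',j',t}\le C\|f\|_{\rho,j,t},\qquad\|U_t^{-1}f\|_{\rho,j',t}\le C\|f\|_{\rho',j,t}.
\end{equation}

For large $j$, Gaussian decay gives $\|f\|_{\rho',j,t}\le C\|f\|$ if $f$ vanishes for $|y-x'|<\e$, or if $\hat f$ vanishes in the directions within $\e$ of that of $\xi'$. If $\hat f$ is supported in $|\eta|\le\mu/h$, then
\begin{equation}\label{band}
\|f\|_{\rho',j,t}\le Ce^{C\mu/h}\|f\|,
\end{equation}
with $C$ and $j$ independent of $\mu$. To see this, use Gaussian decay for $h'\le h|\xi'|/2\mu$, and the trivial bound otherwise.

Let $v=U_t\phi_{\tilde\rho}$. By (\ref{closed}), $|\jap{f,v}|\le Ce^{-1/j'h}\|f\|_{\rho',j,t}$. Taking for $f$ the corresponding projections of $v$, we see that three parts of $v$ are negligible: the part in $|y-x'|\ge\e$, the part with frequency directions at distance at least $\e$ from that of $\xi'$, and the part with frequencies $|\eta|\le\mu/h$, for small $\mu$.

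It remains to treat the high frequencies. The function $v_1=U_t1_{\{|hD|\le2|\xi|\}}\phi_{\tilde\rho}$ differs negligibly from $v$. By (\ref{closed}) and the analogue of (\ref{band}) at $\rho$, we have $\|v_1\|_{\rho',j_1,t}\le Ce^{C/h}$, with $j_1$ independent of $\e$. Hence, for some $M_1$,
\begin{equation}\label{high}
|\jap{v_1,\phi^{h'}_{\rho''}}|\le Ce^{-1/2j_1h'}\quad\mbox{if }|\rho''-\rho'|\le1/j_1,\ h'\le h/M_1.
\end{equation}
Let $Z$ be the real ball of center $\xi'$ and radius $\e_1=\frac12\min(1/j_1,|\xi'|)$. We may assume that $\e$ is much smaller than $\e_1$ and $\e_1/|\xi'|$. With $m_{h'}(\eta)=(\pi h')^{-n/2}\int_Ze^{-(h'\eta-\zeta)^2/h'}d\zeta$, we have
\[
\jap{m_{h'}(D)f,f}=(2\pi h')^{-n}\int_{\R^n\times Z}|\jap{f,\phi^{h'}_{\rho''}}|^2d\rho''.
\]
The function $v_2=1_{\{|y-x'|\ge\e\}}v_1$ is negligible. We use (\ref{high}) where $|x''-x'|\le\e_1$, and Gaussian decay for $v_1-v_2$ elsewhere. This gives
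\[
\jap{m_{h'}(D)v_1,v_1}\le Ce^{-1/Ch'}+2\jap{m_{h'}(D)v_2,v_2}\qquad(h'\le h/M_1).
\]
We integrate over $(0,h/M_1)$ against $dh'/h'$. The function $\int m_{h'}dh'/h'$ is uniformly bounded, because $m_{h'}\le1$, and $m_{h'}(\eta)=O(e^{-1/Ch'})$ unless $|\xi'|/4\le h'|\eta|\le2|\xi'|$. It is bounded below when the direction of $\eta$ is within $\e$ of that of $\xi'$ and $|\eta|\ge M/h$, with $M$ large. So this part of $v_1$ is negligible too, and (b) concludes the proof.
\end{proof}

By compactness and (a), for every compact $K\subset FNT$ there is a compact $K'\subset T^*\R^n\setminus0$ such that $U_t$ maps functions localized in $K$ to functions localized in $K'$. Given an annulus $Y$, we put $s=t/h$ and
\[
\cU=\cL_s^{-1}e^{-itH}=\big(\F e^{iW_t(D)}\cL_s\big)^{-1}\F U_t.
\]
By Lemma \ref{convert}, if $U_tf$ is localized in $K'\subset\R^n\times Y$, then $\cU f$ is localized in $\{(\xi,-x)\,;\,(x,\xi)\in K'\}$. Since $H$ commutes with $e^{-itH}$, for Schwartz $f$ we have, as distributions on $Y$,
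\begin{equation}\label{inter}
\cU Qf=P\,\cU f,\qquad P:=\Op_h\big(q(sy,\nabla w^*(y)+\eta/s;h)\big).
\end{equation}
Each derivative of the coefficients of $P$ is bounded by a power of $1/h$.

\subsection{Real analyticity}

We note that, for every $x_0$, the map $\xi_+(x_0,\cdot)$ is onto $\R^n\setminus0$. Indeed, let $\omega$ be a unit vector, and consider minimizing geodesics from $x_0$ to $j\omega$, $j\to\infty$. A subsequence of their unit initial covectors converges. The limit generates a geodesic that is minimizing on $[0,\infty)$, hence non-trapping. Since $x(s)/s\to\xi_+$ locally uniformly, its asymptotic direction is $\omega$. Homogeneity does the rest.

\begin{lem}\label{analytic}
The coefficients of $H$ are real-analytic.
\end{lem}
\begin{proof}
Fix $t\in I$, a point $x_0$ and a direction. We claim that there are $\theta_0\ne0$ with this direction, and $\zeta_0$, such that the points $(x_0,\zeta_0\pm\theta_0/2)$ are in $FNT$ and have distinct asymptotic directions. For $n=1$, take $\zeta_0=0$. For $n\ge2$, surjectivity and Sard's theorem give an open cone on which $\xi_+(x_0,\cdot)$ separates directions. Take $\zeta_0$ in this cone, not parallel to $\theta_0$, and take $\theta_0$ short.

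Let $\rho^\pm=(x,\zeta\pm\theta/2)$, with $(x,\zeta,\theta)$ near $(x_0,\zeta_0,\theta_0)$. By Lemma \ref{baire}, for $Y$ large, the functions $v^\pm=\cU\phi_{\rho^\pm}$ are localized over two disjoint compact subsets of $Y$. So $v^-$ differs negligibly from $\tilde v=\chi_11_{\{|hD|\le C\}}v^-$, where $\chi_1\in C_0^\infty(Y)$ and $v^+$ is negligible on the support of $\chi_1$. By (\ref{inter}), $\jap{\cU Q\phi_{\rho^+},\tilde v}=\jap{v^+,P\tilde v}$ is negligible. Hence so is
\[
\jap{Q\phi_{\rho^+},\phi_{\rho^-}}=(\pi h)^{-n/2}\!\int\Big(q(y,\zeta;h)-p\big(y,\tfrac\theta2+i(y-x)\big)\Big)e^{i\theta\cdot(y-x)/h-(y-x)^2/h}dy.
\]
This is a polynomial in $\zeta$, so each of its coefficients is negligible. The terms of degree two and one show that $(x_0,-\theta_0)$ is not in the analytic wave front set of any $a_{j,k}$ or $a_j$, $j\ge1$. As $x_0$ and the direction are arbitrary, these functions are analytic. The term containing $p$ is then negligible, and the constant term shows that $a_0$ is analytic.
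\end{proof}

\subsection{Approximate holomorphic extension}

The next proposition is the main step.

\begin{prop}\label{extension}
For every unit vector $y_0$ there is $C$ with the following property. If $t\in I$, $s=t/h\ge C$, and $a$ is a coefficient of $H$, there is a holomorphic function $F$ on $y_0+B_{1/C}$ such that
\[
|F|\le h^{-C},\qquad|F(y)-a(sy)|\le Ce^{-1/Ch}\ \mbox{ for real }y.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the choice of sets.} Choose $\rho\in FNT$ with $\xi_+(\rho)=y_0$. Let $K=K_{\e,M}(\rho)$ be given by Lemma \ref{baire} for $U_t^{-1}$, with $\e$ so small that $K\subset FNT$. Let $K_1\subset FNT$ be a compact neighborhood of $K$, and let $K_1'$ be associated with $K_1$ as above. Choose $Y$ containing $y_0$, with $K_1'\subset\R^n\times Y$. By Lemma \ref{convert}, the function
\[
g=\cU^{-1}\phi_{(y_0,\eta)}
\]
is localized in $K$, uniformly for $\eta$ in a small real ball centered at $-x_+(\rho)$.

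\medskip
\emph{Step 2: the iterates.} Put $J=1/(h|\log h|)$. The estimates below are uniform for $j\le J$. Take a neighborhood $\Omega$ of $K$ and a small $\delta>0$ such that $\Omega+[-\delta,\delta]^{2n}\subset K_1$. For $\tilde\rho=(\tilde x,\tilde\xi)\in\Omega$, write $Q^j\phi_{\tilde\rho}=b_j\phi_{\tilde\rho}$. By Lemma \ref{analytic} and Cauchy's estimates on balls of radius $h$, the function $b_j$ is holomorphic and bounded by $C^j$ on $\tilde x+B_{4\delta-jh}$. Note that $jh\to0$ and that $C^j$ is moderate. Set
\[
g_j=(2\pi h)^{-n}\int_\Omega\jap{g,\phi_{\tilde\rho}}\,\chi\big((\cdot-\tilde x)/\delta\big)\,b_j\phi_{\tilde\rho}\,d\tilde\rho\ \in C_0^\infty(\R^n).
\]
Then $g_0-g$ and $Qg_j-g_{j+1}$ are negligible. By Lemma \ref{packet}, rescaled by $\delta$, $g_j$ is localized in $K_1$.

The functions $v_j=e^{-i\eta\cdot(y-y_0)/h}\cU g_j$ are therefore localized in a fixed compact subset of $Y\times\R^n$. Let $\chi_1\in C_0^\infty(Y)$ be equal to $1$ near $y_0$ and near the projection of this set. Let $\Pi=1_{\{|hD|\le C\}}$ with $C$ large, and $P_\eta=e^{-i\eta\cdot y/h}Pe^{i\eta\cdot y/h}$. By (b) and (\ref{inter}), the functions
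\[
v_0-\phi_{(y_0,0)},\qquad\Pi v_j-v_j,\qquad\chi_1P_\eta v_j-v_{j+1}
\]
are negligible.

\medskip
\emph{Step 3: polynomial dependence on $\eta$.} Define
\[
f_0=\phi_{(y_0,0)},\qquad f_{j+1}=\Pi\chi_1P_\eta f_j.
\]
Then $f_j$ is entire in $y$, and is a polynomial of degree at most $2j$ in $\eta$. The norms of $\chi_1P_\eta:L^2\to H^{-2}$ and $\Pi\chi_1P_\eta:L^2\to L^2$ are at most $h^{-C_1}$. By induction,
\[
\|f_j-v_j\|\le C(j+1)h^{-C_1j}e^{-1/Ch}.
\]
We now restrict to $j\le N:=[\delta'J]$. Since $h^{-C_1N}\le e^{C_1\delta'/h}$, the right side is negligible if $\delta'>0$ is small.

It follows that $f_j$ is moderate. As $f_j=\Pi f_j$ for $j\ge1$, it is moderate in every Sobolev space, and $O(e^{C/h})$ on $y_0+B_1$. For $j<N$, the function $\chi_1P_\eta f_j-f_{j+1}$ is negligible in $H^{-2}$ and moderate in every Sobolev space. By interpolation, it is $O(e^{-c/h})$ in $L^\infty$, for some $c>0$. The coefficients of a polynomial of degree at most $2N$ are bounded by $C^N$ times its supremum on a fixed real ball. So all these estimates also hold for the coefficients with respect to $\eta$, with a smaller $c$.

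\medskip
\emph{Step 4: conclusion.} Let $u_j=f_j/f_0$, and write $f_0^{-1}Pf_0=\hat p(y,hD)$, with the coefficients on the left. Take $r$ small, with $r^2<c/2$. On the real ball $|y-y_0|\le r$, we have $1/f_0\le e^{r^2/2h}$. So, up to moderate factors, the coefficients of $u_j$ and their derivatives are $O(e^{r^2/2h})$ there, and those of
\[
u_{j+1}-\hat p(y,\eta+hD)u_j
\]
are $O(e^{(r^2/2-c)/h})$. For $j=0$, this expression is $u_1-\hat p$. Consequently, the coefficients of
\[
e_j:=u_{j+1}-u_1(y,\eta+hD)u_j\qquad(j<N)
\]
are negligible on the real ball. They are holomorphic and $O(e^{C/h})$ on $y_0+B_r$. By Lemma \ref{two}, they are bounded by $1$ on a smaller complex ball.

Lemma \ref{growth} now shows that the coefficients of $u_1$ are bounded by a power of $1/h$ on a fixed complex ball. At real points, they differ negligibly from those of $\hat p$. Finally, in the variable $y=x/s$,
\[
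Q=e^{i\psi/h}\hat p(y,hD)e^{-i\psi/h},\qquad\psi=sw^*(y)+\tfrac i2(y-y_0)^2,
\]
where $\psi$ is holomorphic and $O(1/h)$. So the coefficients of $H$, written with all derivatives on the right, have approximations of the required kind. Their real parts are $\frac12a_{j,k}$, $a_j$ and $a_0$, and we conclude by replacing $F$ with $(F(y)+\overline{F(\bar y)})/2$.
\end{proof}

By compactness, $C$ can be taken independent of $y_0$.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Real analyticity is Lemma \ref{analytic}. For large $|x|$, apply Proposition \ref{extension} with $y_0=x/|x|$ and $h=t/|x|$. The functions $z\mapsto F(z/|x|)$ satisfy the assumptions of Lemma \ref{glue}, which gives (E).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{unif}]
Fix $s\ge C$, and apply Proposition \ref{extension} with $t_j=2^{-j}T$ and $h_j=t_j/s$, $j\ge0$. By Lemma \ref{two}, the resulting functions satisfy $F_{j+1}-F_j=O(e^{-1/C'h_j})$ on a complex ball about $y_0$, of radius independent of $j$, $s$ and $y_0$. So $F_j$ converges there to a holomorphic extension of $a(s\,\cdot)$, which is $O(s^C)$. Together with Lemma \ref{analytic} on a compact set, this gives (A).
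\end{proof}

\section{Proof of Theorem \ref{opt}}\label{sec-opt}

Increasing $m$ strengthens the statement, so we may assume that $m(x)\ge\frac14\jap{x}^{-1/2}$. Let $X$ be the real Banach space of holomorphic functions on $\Sigma$ such that $V(\bar z)=\overline{V(z)}$ and $\|V\|_X=\sup e^{|z|}|V(z)|<\infty$. By Cauchy's estimates, its elements are Schwartz functions on $\R^n$. Suppose that, for every $V\in X$, (\ref{P}) holds at time $t$ with some real measurable $W_t$.

\medskip
\emph{Step 1: a consequence that does not involve $W_t$.} Let $\mathbf e=(1,0,\dots,0)$, $\rho=(0,\mathbf e)$, and let $E_h$ be the translation $f\mapsto f(\cdot+h\mathbf e)$. It commutes with $e^{iW_t(D)}$, so that
\[
\Phi_h(V):=1_{\{|x|\ge1\}}e^{it(H_0+V)}E_he^{-it(H_0+V)}\phi_\rho=1_{\{|x|\ge1\}}U_t^{-1}E_hU_t\phi_\rho.
\]
By Lemma \ref{baire}, applied for every $\e$, the function $U_t\phi_\rho$ is localized in a compact segment of the ray through $\rho_+$. So is $E_hU_t\phi_\rho$. Since $\WF$ is conic, Lemma \ref{baire} applies to $U_t^{-1}$ at each point of this segment. Taking $\e=1/2$, we see that $\Phi_h(V)$ is negligible for each $V\in X$.

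\medskip
\emph{Step 2: linearization.} By Baire's theorem, $\Phi_h$ is uniformly negligible on a ball of $X$, with center $V_0$, say. For $\|V\|_X\le1$, the function $(\alpha,\beta)\mapsto\Phi_h(\alpha V_0+\beta V)$ is entire, and locally bounded uniformly in $h$ and $V$. It is negligible for real $(\alpha,\beta)$ near $(1,0)$. By Lemma \ref{two} and the three circles theorem, it is negligible on every compact subset of $\C^2$. Differentiating in $\beta$ at the origin, we get
\begin{equation}\label{born}
\Big\|1_{\{|x|\ge1\}}\int_0^te^{i\tau H_0}[V,E_h]e^{-i\tau H_0}\phi_\rho\,d\tau\Big\|\le Ce^{-c/h}\|V\|_X,
\end{equation}
with $C,c>0$ independent of $V$. By linearity, this holds for $V\in X+iX$.

\medskip
\emph{Step 3: test potentials.} Let $L$ be large. We take $V=e^{i\psi/h}$, where $\psi$ and a unit vector $\omega$ are chosen as follows. For $\Sigma'$, with $\lambda=\sqrt{1+z^2}$,
\[
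\omega=-\mathbf e,\qquad\psi=-2\frac{\jap{L}}L(\lambda-\jap{L})+i(\lambda-\jap{L})^2,\qquad u:=|\Re\lambda-\jap{L}|.
\]
For $\Sigma''$,
\[
|\omega-\mathbf e|=\frac2L,\qquad\psi=(\omega-\mathbf e)\cdot(z-L\mathbf e)+i\frac{(z-L\mathbf e)^2}{L^2},\qquad u:=\frac{|\Re z-L\mathbf e|}L.
\]
In both cases, $\Im\psi\ge0$ on $\R^n$, $\psi(L\mathbf e)=0$ and $\nabla\psi(L\mathbf e)=\omega-\mathbf e$.

On $\Sigma'$, $\Re\lambda$ is comparable to $\jap{\Re z}$, and $|\Im\lambda|=|\Re z\cdot\Im z|/\Re\lambda\le2m(\Re z)$. Hence $-\Im\psi\le7m(\Re z)-u^2$. On $\Sigma''$, we have $|\Im z|/L\le o(1)(1+u)$ as $L\to\infty$. In both cases, it follows that $-\Im\psi\le\e_L-u^2/2$ on $\Sigma$, where $\e_L\to0$. Thus $\|V\|_X\le C_Le^{\e_L/h}$. We fix $L$ such that $\e_L<c$. Then the left side of (\ref{born}) is exponentially small.

Let $\rho'=(L\mathbf e-L\omega,\omega)$. Since $|L\mathbf e-L\omega|\ge2$, and $|V|\le1$ on $\R^n$, the number
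\[
A_h=h\int_0^{t/h}\big\langle(V-V(\cdot+h\mathbf e))E_he^{-ihsH_0}\phi_\rho,\ e^{-ihsH_0}\phi_{\rho'}\big\rangle\,ds
\]
is exponentially small too. On the other hand, $e^{-ihsH_0}\phi_{(x,\xi)}(y)$ is equal to
\[
(\pi h)^{-n/4}(1+is)^{-n/2}\exp\frac ih\Big(\xi\cdot(y-x)-\frac{s\xi^2}2+\frac{i(y-x-s\xi)^2}{2(1+is)}\Big).
\]
So $A_h$ is an oscillatory integral in $(s,y)$, and the imaginary part of its phase is at least
\[
\frac{|y-s\mathbf e|^2+|y-L\mathbf e-(s-L)\omega|^2}{2(1+s^2)}.
\]
This function vanishes at $(L,L\mathbf e)$ with a positive definite Hessian, and is bounded below outside any neighborhood of that point. The phase is real and stationary there, because $\nabla\psi(L\mathbf e)=\omega-\mathbf e$ and $|\omega|=|\mathbf e|$. The leading amplitude at that point is a nonzero multiple of $1-e^{i(\omega\cdot\mathbf e-1)}\ne0$. The stationary phase formula for complex phases (\cite{Ho1}, Theorem 7.7.5) gives $|A_h|\sim c'h^{3/2}$ with $c'>0$. This is a contradiction. \qed

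\appendix
\bigskip\bigskip
\centerline{\bf APPENDIX}

\section{Proof of Lemma \ref{CK}}\label{appA}

We use nested domains, as in the abstract Cauchy--Kowalevski theorem \cite{Ni} and in the calculus of analytic symbols \cite{Sj}. Conjugation by $\phi_0$ replaces $hD_y$ with $hD_y+iy$. It changes the bounds on $L_1$ and $L_2$ by a factor depending only on $n$, and we keep the same notation. On $\cD_2\times B_4$, define
\[
b_0=1,\qquad hD_\tau b_{j+1}=-(L_1hD_\tau+L_2)b_j,\qquad b_{j+1}(\tau_0(y),y)=0.
\]
For $j\le N=[1/h]$, let $\Omega_j=\cD_{2-jh}\times B_{4-jh}$. Let $\Lambda_j(\tau,y)$ be $\beta$ times the $\ell$-distance from $\tau_0(y)$ to $\tau$ within $\cD_{2-jh}$. The constant $\beta=\beta(n)$ is chosen below, and we take $\e_0=1/(100\beta)$. Then $\Lambda_j\le\Lambda_{j+1}\le1/100$. We claim that
\begin{equation}\label{induc}
|b_j|\le2^{-j}e^{\Lambda_j/h},\qquad|hD_\tau b_j|\le2^{-j}\beta\ell\,e^{\Lambda_j/h}\qquad\mbox{on }\Omega_j.
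\end{equation}
This is clear for $j=0$. Assume it for $j$, and let $(\tau,y)\in\Omega_{j+1}$. The set $\{|\tau'-\tau|\le h,\ |y'-y|\le h\}$ lies in $\Omega_j$. On it, $\Lambda_j$ exceeds $\Lambda_j(\tau,y)$ by at most $2\beta\e_0h\le h$. Cauchy's estimates give
\[
|(L_1hD_\tau+L_2)b_j|\le C_n(\e_0\beta+1)2^{-j}\ell\,e^{\Lambda_j/h}.
\]
With $\beta=4C_n$, this is the second inequality for $j+1$. We integrate it along a path in $\cD_{2-(j+1)h}$ from $\tau_0(y)$ to $\tau$, of $\ell$-length $\lambda$, and obtain
\[
|b_{j+1}|\le2^{-j-1}\int_0^\lambda\frac\beta he^{\beta\lambda'/h}d\lambda'\le2^{-j-1}e^{\beta\lambda/h}.
\]
Taking the infimum over paths proves (\ref{induc}).

Now let $b=\sum_{j<N}b_j$. On $\cD_1\times B_3$, we have $|b|\le2e^{1/100h}$, and
\[
\phi_0^{-1}\cP(b\phi_0)=-hD_\tau b_N=O(2^{-N}e^{1/100h})=O(e^{-1/2h}).
\]
Finally, $[\cP,\chi]$ is supported in $1\le|y|\le2$, where $b\phi_0$ and its first derivatives are $O(e^{-1/3h})$. \qed

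\section{Bounds for an operator from bounds for its iterates}\label{appB}

The next lemma turns an exponential bound into a polynomial one. As in Wiman--Valiron theory, we work near a point of maximum modulus, on a sphere where the maximum grows slowly.

\begin{lem}\label{growth}
Let $r,C_0>0$ and $1/(C_0h|\log h|)\le N\le1/h$. For $0\le j\le N$, let $u_j(y,\eta)$ be a polynomial of degree at most $2j$ in $\eta$, with coefficients holomorphic and bounded by $e^{C_0/h}$ near $\overline{B_r}$. Assume that $u_0=1$, and that the coefficients of
\[
e_j=u_{j+1}-u_1(y,\eta+hD_y)u_j\qquad(j<N)
\]
are bounded by $1$ on $\overline{B_r}$. Then, for small $h$, the coefficients of $u_1$ are bounded by $h^{-C}$ on $B_{r/2}$, where $C$ depends only on $C_0$.
\end{lem}
\begin{proof}
Let $R=h^{-6}$, and let $M(\varrho)$ be the maximum of $|u_1|$ for complex $|y|\le\varrho$, $|\eta|\le R$. It suffices to bound $M(r/2)$, and we may assume that $M(r/2)\ge h^{-15}$. Since $M(r)\le e^{2C_0/h}$, the function $M$ cannot double on each of $[r/2h^2]$ consecutive intervals. So there is $\varrho\in[r/2,r-h^2]$ with $M(\varrho+h^2)\le2M(\varrho)$. Let $M(\varrho)$ be attained at $(y_*,\eta_*)$, and put $p_*=u_1(y_*,\eta_*)$.

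We have $|u_1|\le2|p_*|$ for $|y-y_*|\le h^2$, $|\eta|\le R$, and $u_1$ has degree at most two in $\eta$. Hence, for $|y-y_*|\le h^4$,
\[
|u_1(y,\eta_*)-p_*|\le Ch^2|p_*|,\qquad|\pa_\eta^\alpha u_1(y,\eta_*)|\le Ch^{6|\alpha|}|p_*|.
\]
Let $\|\cdot\|_j$ be the supremum over $|y-y_*|\le h^4-jh^5$. For holomorphic $v$, Cauchy's estimates give $\|(hD)^\alpha v\|_{j+1}\le Ch^{-4|\alpha|}\|v\|_j$. By Taylor's formula in $\eta$,
\[
\|p_*^{-1}u_1(y,\eta_*+hD)v-v\|_{j+1}\le Ch^2\|v\|_j.
\]
Moreover, $|p_*^{-j-1}e_j(y,\eta_*)|\le(h^{15}(1+nR)^2)^{j+1}\le h^2$. So the functions $v_j=p_*^{-j}u_j(\cdot,\eta_*)$ satisfy $v_0=1$ and
\[
\|v_{j+1}-v_j\|_{j+1}\le Ch^2(\|v_j\|_j+1).
\]
Since $N\le1/h$, we get $v_N(y_*)=1+O(h)$. Therefore,
\[
|p_*|^N\le2|u_N(y_*,\eta_*)|\le2e^{C_0/h}(1+nR)^{2N},
\]
and $M(r/2)\le|p_*|\le2(1+nR)^2h^{-C_0^2}$.
\end{proof}

\section{Gluing of approximate extensions}\label{appC}

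\begin{lem}\label{glue}
Let $a$ be continuous on $\R^n$. Assume that, for every real $x$ with $|x|\ge C$, there is a holomorphic function $F_x$ on $x+B_{|x|/C}$ such that $|F_x|\le|x|^C$, and $|F_x-a|\le Ce^{-|x|/C}$ at real points. Then $a$ has a decomposition as in {\rm(E)}.
\end{lem}
\begin{proof}
Take a smooth partition of unity $(\chi_j)$ of a neighborhood of infinity in $\R^n$, with bounded overlap and bounded gradients, such that $\chi_j$ is supported in $|x-x_j|\le|x_j|/2C$. Write $F_j=F_{x_j}$. By Lemma \ref{two}, there are $\nu,c>0$ such that $F_j-F_k=O(e^{-c|z|})$ for $z\in\Gamma_\nu$, whenever $\Re z$ is within distance $1$ of the supports of both $\chi_j$ and $\chi_k$. So $F(z)=\sum\chi_j(\Re z)F_j(z)$ satisfies $\bar\pa F=O(e^{-c|z|})$ on $\Gamma_\nu$.

The domain $\Gamma_\nu$ is pseudoconvex, being a sublevel set of the plurisubharmonic function $|\Im z|^2-\nu^2|\Re z|^2$. On it, $\varphi=-\frac c2\Re\sqrt{1+z^2}$ is pluriharmonic, and $-\varphi$ is comparable to $\jap{z}$. H\"ormander's theorem (\cite{Ho2}, Theorem 4.4.2), which holds for any plurisubharmonic weight on a pseudoconvex domain, gives $v$ with $\bar\pa v=\bar\pa F$ and
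\[
\int_{\Gamma_\nu}|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_{\Gamma_\nu}|\bar\pa F|^2e^{-\varphi}<\infty.
\]
Then $a'=F-v$ is holomorphic. Let $z\in\Gamma_{\nu/2}$ be large, with $\Re z$ in the support of $\chi_j$. On the unit ball centered at $z$, the function $a'-F_j=(F-F_j)-v$ is holomorphic and exponentially small in $L^2$. By the mean value property, it is exponentially small at $z$. Hence $a'$ has polynomial growth on $\Gamma_{\nu/2}$, and $a-a'$ decays exponentially on $\R^n$.
\end{proof}

\end{document}
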